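\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\newenvironment{cproof}{\par\noindent\emph{Proof.}\ }{\hfill$\boxtimes$\par\vspace{2mm}}

\renewcommand\restriction{\mathbin\upharpoon}
\newcommand\upharpoon{\upharpoonright}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\MM{\axiomfont{MM}}
\newcommand\PFA{\axiomfont{PFA}}
\newcommand\FA{\axiomfont{FA}_{\mathrm{io}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\sch{\axiomfont{SCH}}
\newcommand\ads{\mathrm{ADS}_{\aleph_\omega}}
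\newcommand\loc{\mathrm{Loc}(\aleph_\omega)}
\newcommand\cc{(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coll}{Coll}

\subjclass[2020]{Primary 03E35; Secondary 03E04, 03E05, 03E57}

\begin{document}
\title{Almost disjoint sets without good scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah's almost disjoint sets principle $\ads$ follows from the existence of a better
scale, and it refutes Chang's conjecture $\cc$ by providing a Kurepa family of size
$\aleph_{\omega+1}$. We show that it implies neither the existence of a good scale nor the
existence of a cofinal Kurepa family. Relative to infinitely many supercompact cardinals,
there is a model of $\gch+\ads$ that contains neither object. In particular, several
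standard consequences of $\cc$ are, even jointly, strictly weaker than it.
\end{abstract}

\maketitle

\section{Introduction}

Many constructions involving countable sets proceed by induction through the cardinals
$\aleph_n$ and then need an extra hypothesis to pass $\aleph_\omega$. Square is typically
sufficient. To show that some hypothesis is necessary, one typically appeals to Chang's
conjecture $\cc$, whose consistency is due to Levinski, Magidor and Shelah \cite{LMS}.
This paper concerns three objects that lie between these extremes.

\begin{defn}\label{main_def}
\begin{enumerate}
\item $\ads$ asserts the existence of a sequence
$\langle A_\alpha\mid\alpha<\aleph_{\omega+1}\rangle$ of cofinal subsets of $\aleph_\omega$
of order type $\omega$ such that, for every $\beta<\aleph_{\omega+1}$, the sets $A_\alpha$
for $\alpha<\beta$ can be made pairwise disjoint by removing a finite subset from each.
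\item A \emph{scale} is a sequence $\langle f_\alpha\mid\alpha<\aleph_{\omega+1}\rangle$
that is increasing and cofinal, modulo finite, in $\prod a$, where $a$ is an infinite set
of uncountable cardinals below $\aleph_\omega$. An ordinal $\delta<\aleph_{\omega+1}$ is
\emph{good} for it if there is a cofinal $I\s\delta$ such that
$\langle f_\alpha(\lambda)\mid\alpha\in I\rangle$ is strictly increasing for all but
finitely many $\lambda\in a$. The scale is \emph{good} if, in some club, all points of
uncountable cofinality are good.
\item A \emph{Kurepa family} on a set $X$ is a family $\mathcal K\s[X]^{\le\aleph_0}$ such
that $\{K\cap x\mid K\in\mathcal K\}$ is countable for every countable $x\s X$. It is
\emph{cofinal} if every countable subset of $X$ is covered by one of its members.
\end{enumerate}
\end{defn}

The principle in Clause~(1) goes back to Shelah \cite{ShPF}. Its two standard sources are
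weak square and the failure of $\sch$. Each of these yields a \emph{better} scale, which is
a special kind of good scale, and Cummings, Foreman and Magidor \cite{CFM01} showed that a
better scale suffices for $\ads$. This raises the question whether a good scale can be
recovered from an arbitrary witness to $\ads$.

A witness to $\ads$ is also a Kurepa family of size $\aleph_{\omega+1}$ on $\aleph_\omega$,
and Chang's conjecture excludes such families (see Golshani \cite{Gol}). For applications,
one usually needs the family to be cofinal. Cofinal Kurepa families are constructed from
square in Todorcevic's book \cite{Tod}, and they play a central role in the recent work on
higher derived limits of Basak, Casarosa, Lambie-Hanson, Marun, Veli\v{c}kovi\'c and
Vignati \cite{BCLMVV}, where Chang's conjecture is again the tool for ruling them out. So a
second question is whether, under $\gch$, a Kurepa family of the maximal size on
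$\aleph_\omega$ can be upgraded to a cofinal one.

As far as we know, both questions were open. Our main result answers them in the negative,
in a single model.

\begin{thma}
If the existence of infinitely many supercompact cardinals is consistent, then so is
$\zfc+\gch$ together with all of the following:
\begin{enumerate}
\item $\ads$ holds. In particular, there is a Kurepa family of size $\aleph_{\omega+1}$ on
$\aleph_\omega$, and $\cc$ fails;
\item every scale has stationarily many non-good points of cofinality $\omega_1$;
\item there is no cofinal Kurepa family on $\aleph_\omega$;
\item every splendid space has size less than $\aleph_\omega$;
\item $([\aleph_\omega]^{\aleph_0},{\s})$ does not have the weak Freese--Nation property.
\end{enumerate}
The same is true with $\PFA$ in place of $\gch$.
\end{thma}

The notions in Clauses (4) and (5) are recalled in Section~\ref{loc_sec}. For the
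derivations of Clauses (2), (4) and (5) from Chang's conjecture, see Foreman and Magidor
\cite{FM}, Juh\'asz, Shelah and Soukup \cite{JSS}, and Fuchino and Soukup \cite{FS},
respectively.

The closest earlier separation that we know of is the model of Gitik and Sharon \cite{GS}.
There, $\aleph_{\omega^2}$ carries a very good scale while approachability fails, and
Cummings and Foreman \cite{CF} showed that this construction also produces a scale that is
not good. Theorem~A takes place at $\aleph_\omega$, and it eliminates good scales from all
products at once. Magidor proved that Martin's Maximum ($\MM$) eliminates all good scales
as well (see \cite{CM}), but the stationary reflection that follows from $\MM$ also refutes
$\ads$ \cite{CFM01}.

Our strategy is to add a witness to $\ads$ over a model of $\MM$, and to identify a
fragment of $\MM$ that survives. We call a poset \emph{infinitely often proper} if it
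behaves like a proper poset with respect to suprema at $\omega_1$, at $\aleph_{\omega+1}$,
and at infinitely many of the $\aleph_n$ (Definition~\ref{io_def}). Let $\FA$ denote the
forcing axiom for this class. It implies $\PFA$.

\begin{thmb}
Suppose that $\MM$ holds and $2^{\aleph_\omega}=\aleph_{\omega+1}$. Then there is a poset
of size $\aleph_{\omega+1}$ that adds no $\aleph_\omega$-sequences of ordinals and forces
$\ads+\FA$.
\end{thmb}

The infinite set of cardinals is allowed to depend on the poset. This is what lets us treat
every product: while one set of coordinates is being used to create a non-good point, the
complementary set keeps the witness to $\ads$ intact.

Clauses (2)--(5) of Theorem~A will all follow from one weakening of Chang's conjecture,
which we denote by $\loc$ (Definition~\ref{loc_def}). To obtain it, we combine $\FA$ with
\emph{homogenizing systems} (Definition~\ref{hom_def}), which are an abstraction of ideals
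with highly closed dense sets.

\begin{thmc}
Suppose that $\FA$ holds, $2^{\aleph_0}=\aleph_2$, $2^{\aleph_\omega}=\aleph_{\omega+1}$,
and $\aleph_n$ carries a homogenizing system whenever $3\le n<\omega$. Then $\loc$ holds.
\end{thmc}

The poset behind Theorem~C is a relative of Namba forcing and of Silver forcing. The use of
Namba forcing on products of the $\aleph_n$ to create non-good points is Magidor's idea;
see \cite{CM} and also \cite{CFM06}. Our poset has the additional feature that its generic
function contains infinite ground model subfunctions of arbitrarily fast growth. It is this
feature that excludes cofinal Kurepa families.

\subsection{Organization of this paper}
Section~\ref{prelim_sec} collects standard facts and prepares the ground model. In
Section~\ref{loc_sec}, we introduce $\loc$ and derive its consequences.
Sections~\ref{ads_sec} and~\ref{capt_sec} contain the proofs of Theorems~B and~C,
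respectively. In Section~\ref{final_sec}, we assemble these into a proof of Theorem~A.

\subsection{Notation and conventions}
From now on, $\mu$ denotes $\aleph_\omega$ and $R$ denotes $\{\aleph_n\mid 0<n<\omega\}$.
Inside a forcing argument, $\mu$, $\mu^+$ and $R$ keep their ground model meanings. For
ordinal-valued functions $f$ and $g$ defined on subsets of $R$, we write $f<^*g$ if
$f(\lambda)<g(\lambda)$ for all but finitely many $\lambda\in\dom(f)\cap\dom(g)$, and
similarly for $\le^*$. Note that $f\restriction\lambda$ is the restriction of $f$ to the
finitely many coordinates below $\lambda$. A poset is \emph{$\nu$-closed} if its decreasing
sequences of length less than $\nu$ have lower bounds. The \emph{forcing axiom} for a poset
asserts that any $\aleph_1$ many dense subsets are met by a single filter. Finally, $\cc$
asserts that, given countably many finitary functions on $\mu^+$, there is an uncountable
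$X\s\mu^+$ closed under them such that $X\cap\mu$ is countable.

\section{Preliminaries}\label{prelim_sec}

For every infinite $a\s R$, any $\mu$ many elements of $\prod a$ have a $<^*$-upper bound
in $\prod a$. Hence, if $2^\mu=\mu^+$, then there is a scale in $\prod R$.

The following observation is well known.

\begin{prop}\label{ads_kurepa}
If $\langle A_\alpha\mid\alpha<\mu^+\rangle$ witnesses $\ads$, then
$\{A_\alpha\mid\alpha<\mu^+\}$ is a Kurepa family of size $\mu^+$, and $\cc$ fails.
\end{prop}

\begin{proof}
A countable set $x$ has infinite intersection with only countably many of the $A_\alpha$,
since otherwise it would have $\aleph_1$ many pairwise disjoint nonempty subsets. This
gives the first assertion. For the second, consider the functions sending $\alpha$ to the
$n$-th element of $A_\alpha$, for $n<\omega$.
\end{proof}

We shall apply $\MM$ in the following form.

\begin{fact}[{Woodin, \cite[proof of Theorem~2.53]{Woo}}]\label{woodin}
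Suppose that $\MM$ holds, $\mathbb Q$ preserves stationary subsets of $\omega_1$,
$\Upsilon$ is a large enough regular cardinal, and $z\in H_\Upsilon$. Then there are
$N\prec H_\Upsilon$ of size $\aleph_1$ with $\omega_1\cup\{\mathbb Q,z\}\s N$, and a filter
on $\mathbb Q\cap N$ that meets every dense subset of $\mathbb Q$ lying in $N$.
\end{fact}

For an uncountable ordinal $\theta$ and a stationary $\mathcal X\s[\theta]^{\aleph_0}$, let
$\mathbb T(\mathcal X)$ be the poset of continuous $\s$-increasing sequences of elements of
$\mathcal X$ of countable successor length, ordered by end-extension.

\begin{fact}[cf.\ \cite{FJ}]\label{shoot}
$\mathbb T(\mathcal X)$ adds a continuous $\s$-increasing $\omega_1$-sequence of elements
of $\mathcal X$ with union $\theta$. It preserves the stationarity of every $T\s\omega_1$
for which $\{x\in\mathcal X\mid x\cap\omega_1\in T\}$ is stationary.
\end{fact}

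Indeed, for a suitable countable model $M$ with $M\cap\theta\in\mathcal X$, any $M$-generic
sequence of conditions acquires a lower bound once $M\cap\theta$ is put on top. Both
assertions follow from this.

\begin{defn}\label{hom_def}
A \emph{homogenizing system} on a successor cardinal $\lambda=\nu^+$ consists of a nonempty
$\nu$-closed poset $\mathbb D$ and a map assigning to each $d\in\mathbb D$ an unbounded set
$A(d)\s\lambda$, such that:
\begin{enumerate}
\item if $d'\le d$, then $A(d')\s A(d)$;
\item for all $d\in\mathbb D$ and $c:\lambda\rightarrow\nu$, there is $d'\le d$ such that
$c$ is constant on $A(d')$.
\end{enumerate}
\end{defn}

Our ground model is obtained by running Magidor's iteration \cite{Mag} over a model of
$\MM$.

\begin{lemma}\label{ground}
Relative to infinitely many supercompact cardinals, it is consistent that $\MM$ holds,
$2^{\aleph_0}=\aleph_2$, $2^\nu=\nu^+$ for every uncountable cardinal $\nu$, and $\aleph_n$
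carries a homogenizing system whenever $3\le n<\omega$.
\end{lemma}

\begin{proof}
We may start with $\gch$ and an increasing sequence $\langle\kappa_n\mid n<\omega\rangle$
of supercompact cardinals. Force $\MM$ with a $\kappa_0$-cc poset of size $\kappa_0$, as in
\cite{FMS}, so that $\kappa_0=\aleph_2=2^{\aleph_0}=2^{\aleph_1}$. Then force with the full
support iteration of the posets $\coll(\kappa_n,{<}\kappa_{n+1})$. This iteration is
$\aleph_2$-directed closed, and such forcings preserve $\MM$ by a theorem of Larson
\cite{Lar}. In the resulting model $W$, we have $\kappa_n=\aleph_{n+2}$ for all $n$, and
cardinal arithmetic is as stated.

Fix $n<\omega$. By the argument of \cite{Mag}, there is a $\kappa_n$-closed poset
$\mathbb R\in W$ that adds an elementary embedding $j$ of $W$ into a transitive class, with
critical point $\lambda:=\kappa_{n+1}$. We recall why. In the model obtained after the
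first $n$ collapses, $\lambda$ is still supercompact. Write the rest of the iteration as
$\coll(\kappa_n,{<}\lambda)*\dot{\mathbb L}$, and let $j$ witness that $\lambda$ is
supercompact beyond the size of this poset. Then $\coll(\kappa_n,{<}j(\lambda))$ absorbs
$\coll(\kappa_n,{<}\lambda)*\dot{\mathbb L}$, by a map extending the inclusion of the first
factor, with a $\kappa_n$-closed quotient. After forcing with the quotient, $j$ lifts
through the first factor. The pointwise image of the $\mathbb L$-generic filter is a
directed subset of $j(\mathbb L)$ that lies in the target model and has size less than
$j(\lambda)$ there, so it has a lower bound. Forcing with $j(\mathbb L)$ below this bound
is again $\kappa_n$-closed, and it completes the lifting.

In $W$, let $\mathbb D$ consist of the pairs $(r,A)$ such that $r\in\mathbb R$,
$A\s\lambda$, and $r$ forces that $\lambda\in j(A)$. Order $\mathbb D$ coordinatewise, and
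set $A(r,A):=A$. A decreasing sequence of length less than $\kappa_n$ is bounded by a lower
bound of its first coordinates together with the intersection of its second coordinates.
Given $(r,A)$ and $c:\lambda\rightarrow\kappa_n$, find $r'\le r$ forcing
$j(c)(\lambda)=\zeta$ for some $\zeta<\kappa_n$, and pass to $(r',A\cap c^{-1}\{\zeta\})$.
\end{proof}

\section{A localization principle}\label{loc_sec}

For an infinite $a\s R$, let $\mathcal H(a):=\bigcup\{\prod b\mid b\in[a]^{\aleph_0}\}$.

\begin{defn}\label{loc_def}
$\loc$ asserts that, for every infinite $a\s R$ and every
$\Phi:\mathcal H(a)\rightarrow\prod a$, there is a sequence
$\langle h_\xi\mid\xi<\omega_1\rangle$ of elements of $\mathcal H(a)$ such that:
\begin{enumerate}
\item $\bigcup_{\xi<\omega_1}\im(h_\xi)$ is countable;
\item $\Phi(h_\xi)<^*h_\eta$ for all $\xi<\eta<\omega_1$.
\end{enumerate}
\end{defn}

\begin{prop}
$\cc$ implies $\loc$.
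\end{prop}

\begin{proof}
Given $a$ and $\Phi$, recursively choose $g_\beta\in\prod a$ for $\beta<\mu^+$ so that
$\Phi(g_\alpha)<^*g_\beta$ whenever $\alpha<\beta$. Let $X\s\mu^+$ be uncountable and closed
under the maps $\alpha\mapsto g_\alpha(\lambda)$ for $\lambda\in a$, with $X\cap\mu$
countable. The functions indexed by the first $\omega_1$ elements of $X$ are as required.
\end{proof}

\begin{lemma}\label{no_good}
If $\loc$ holds, then every scale has stationarily many non-good points of cofinality
$\omega_1$.
\end{lemma}

\begin{proof}
Let $\langle f_\alpha\mid\alpha<\mu^+\rangle$ be a scale in $\prod a$, and let $D\s\mu^+$ be
a club. For each $h\in\mathcal H(a)$, pick $\alpha(h)\in D$ with $h<^*f_{\alpha(h)}$, and
set $\Phi(h):=f_{\alpha(h)}$. Let $\langle h_\xi\mid\xi<\omega_1\rangle$ be given by $\loc$,
and let $x:=\bigcup_{\xi<\omega_1}\im(h_\xi)$. For $\xi<\eta$, we have
$f_{\alpha(h_\xi)}<^*h_\eta<^*f_{\alpha(h_\eta)}$ and $\dom(h_\eta)$ is infinite, so
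$\alpha(h_\xi)<\alpha(h_\eta)$. Thus $\delta:=\sup_{\xi<\omega_1}\alpha(h_\xi)$ is a point
of $D$ of cofinality $\omega_1$.

Suppose that $I\s\delta$ witnesses that $\delta$ is good. For all but finitely many
$\lambda\in a$, the sets $x\cap f_\alpha(\lambda)$ form a $\s$-increasing chain as $\alpha$
runs through $I$. Since $x$ and $a$ are countable, there is $\alpha_0\in I$ from which all
of these chains are constant. Pick $\xi$ with $\alpha(h_\xi)>\alpha_0$, and then
$\alpha_1\in I$ above $\alpha(h_{\xi+1})$. For all large enough
$\lambda\in\dom(h_{\xi+1})$,
\[
f_{\alpha_0}(\lambda)<h_{\xi+1}(\lambda)<f_{\alpha_1}(\lambda).
\]
As $h_{\xi+1}(\lambda)\in x$, this contradicts the choice of $\alpha_0$.
\end{proof}

A regular Hausdorff space is \emph{splendid} if it is locally countable and countably
compact, and its countable subsets have countable closures. A poset $P$ has the \emph{weak
Freese--Nation property} if there is $\varphi:P\rightarrow[P]^{\le\aleph_0}$ such that,
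whenever $y\le x$, some $z\in\varphi(y)\cap\varphi(x)$ satisfies $y\le z\le x$.

\begin{lemma}\label{no_kurepa}
Suppose that $\loc$ holds. Then:
\begin{enumerate}
\item no set of size at least $\mu$ carries a cofinal Kurepa family;
\item every splendid space has size less than $\mu$;
\item $([\mu]^{\aleph_0},{\s})$ does not have the weak Freese--Nation property.
\end{enumerate}
\end{lemma}

\begin{proof}
All three clauses rest on the following claim.

\begin{claim}
For every $K:[\mu]^{\aleph_0}\rightarrow[\mu]^{\le\aleph_0}$, there are
$x\in[\mu]^{\aleph_0}$ and a sequence $\langle y_\xi\mid\xi<\omega_1\rangle$ of infinite
subsets of $x$ such that $y_\eta\nsubseteq K(y_\xi)$ for all $\xi<\eta$.
\end{claim}

\begin{cproof}
For $h\in\mathcal H(R)$ and $\lambda\in R$, let
$\Phi(h)(\lambda):=\sup(K(\im(h)\cup\omega)\cap\lambda)$. Apply $\loc$, and set
$y_\xi:=\im(h_\xi)\cup\omega$ and $x:=\bigcup_{\xi<\omega_1}y_\xi$. If $\xi<\eta$, then
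$h_\eta(\lambda)\notin K(y_\xi)$ for all large enough $\lambda\in\dom(h_\eta)$.
\end{cproof}

(1) The traces of a cofinal Kurepa family on a subset form a cofinal Kurepa family on that
subset, so it suffices to consider a cofinal $\mathcal K\s[\mu]^{\le\aleph_0}$. Apply the
claim to a map with $y\s K(y)\in\mathcal K$ for all $y$. The sets $K(y_\xi)\cap x$ are
pairwise distinct, so $\mathcal K$ is not Kurepa.

(2) In a splendid space, every point has a countable closed neighborhood. This neighborhood
is compact, and hence zero-dimensional, so every point has a countable compact open
neighborhood. The closure of a countable set is compact, so the countable compact open sets
form a cofinal family. Each of them has only countably many clopen subsets, so this family
is Kurepa. Now use Clause~(1).

(3) Suppose that $\varphi$ is a witness, and apply the claim to $K(y):=\bigcup\varphi(y)$.
Choose $z_\xi\in\varphi(y_\xi)\cap\varphi(x)$ with $y_\xi\s z_\xi$. For $\xi<\eta$, we have
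$z_\xi\s K(y_\xi)$ and $z_\eta\nsubseteq K(y_\xi)$. So $\varphi(x)$ is uncountable, which is
a contradiction.
\end{proof}

\section{Almost disjoint sets and forcing axioms}\label{ads_sec}

In this section, we assume that $2^\mu=\mu^+$, and we fix a scale
$\vec f=\langle f_\alpha\mid\alpha<\mu^+\rangle$ in $\prod R$.

\subsection{Free sets}

\begin{defn}
For $\lambda\in R$, a set $Z\s\mu^+$ is \emph{$\lambda$-separated} if the map
$\alpha\mapsto f_\alpha\restriction\lambda$ is injective on $Z$. A set is \emph{free} if it
is a countable union of sets, each of which is $\lambda$-separated for some $\lambda\in R$.
\end{defn}

The free sets form a $\sigma$-ideal containing all singletons. A $\lambda$-separated set is
$\lambda'$-separated for every $\lambda'\ge\lambda$, so any free set $p$ can be written as
$\bigcup_{\lambda\in R}p^\lambda$, where $p^\lambda$ is $\lambda$-separated.

The next lemma handles uncountable unions. It is essential for us that the set $e$ in its
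statement is arbitrary.

\begin{lemma}\label{glue}
Suppose that $e\s R$ is infinite, $\eta$ is a limit ordinal, and:
\begin{itemize}
\item $\langle u_\xi\mid\xi<\eta\rangle$ is a pointwise nondecreasing sequence in $\prod e$;
\item $\langle p_\xi\mid\xi<\eta\rangle$ is a sequence of free sets;
\item $u_\xi\le^*f_\alpha<^*u_{\xi+1}$ for all $\xi<\eta$ and $\alpha\in p_\xi$.
\end{itemize}
Then $\bigcup_{\xi<\eta}p_\xi$ is free.
\end{lemma}

\begin{proof}
For $\lambda\in R$ and $\nu\in e\setminus\lambda$, let
\[
Z_{\lambda,\nu}:=\bigcup_{\xi<\eta}
\{\alpha\in p_\xi^\lambda\mid u_\xi(\nu)\le f_\alpha(\nu)<u_{\xi+1}(\nu)\}.
\]
These countably many sets cover $\bigcup_{\xi<\eta}p_\xi$. The intervals
$[u_\xi(\nu),u_{\xi+1}(\nu))$ are pairwise disjoint. So, for $\alpha\in Z_{\lambda,\nu}$,
the value $f_\alpha(\nu)$ determines $\xi$, and then $f_\alpha\restriction\lambda$
determines $\alpha$. Hence $Z_{\lambda,\nu}$ is $\nu^+$-separated.
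\end{proof}

\begin{lemma}\label{get_ads}
If there is an unbounded $B\s\mu^+$ all of whose proper initial segments are free, then
$\ads$ holds.
\end{lemma}

\begin{proof}
For each $\lambda\in R$, fix an injection
$c_\lambda:\prod(R\cap\lambda)\rightarrow\lambda^+\setminus\lambda$. For $\alpha\in B$, let
$A_\alpha:=\{c_\lambda(f_\alpha\restriction\lambda)\mid\lambda\in R\}$. This is a cofinal
subset of $\mu$ of order type $\omega$.

Given $\beta<\mu^+$, partition $B\cap\beta$ into sets $Z_i$ for $i<\omega$, where $Z_i$ is
$\lambda_i$-separated. Let $\alpha\in Z_i$. For each $k\le i$, at most one $\alpha'\in Z_k$
satisfies $f_{\alpha'}\restriction\lambda_k=f_\alpha\restriction\lambda_k$. So there is
$\lambda(\alpha)\in R$ such that
$f_{\alpha'}\restriction\lambda(\alpha)\ne f_\alpha\restriction\lambda(\alpha)$ for all
$\alpha'\in(Z_0\cup\dots\cup Z_i)\setminus\{\alpha\}$. Then
$A_\alpha\setminus\lambda(\alpha)$ is disjoint from $A_{\alpha'}$ for all such $\alpha'$.
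It follows that the sets $A_\alpha\setminus\lambda(\alpha)$, for $\alpha\in B\cap\beta$, are
pairwise disjoint.
\end{proof}

Let $\mathbb P$ be the poset of bounded free subsets of $\mu^+$, ordered by end-extension.
Note that $|\mathbb P|=\mu^+$. We write $B$ for the union of the generic filter.

\begin{lemma}\label{distributive}
$\mathbb P$ adds no $\mu$-sequences of ordinals, and it forces $\ads$.
\end{lemma}

\begin{proof}
As $\mu$ is singular, for the first assertion it suffices to show that, given an infinite
cardinal $\eta<\mu$, dense open sets $\langle D_\xi\mid\xi<\eta\rangle$ and
$p_0\in\mathbb P$, some extension of $p_0$ lies in every $D_\xi$. Let
$e:=R\setminus\eta^+$. We build a decreasing sequence of conditions
$\langle p_\xi\mid\xi\le\eta\rangle$ and a pointwise nondecreasing sequence
$\langle u_\xi\mid\xi\le\eta\rangle$ in $\prod e$, starting with an arbitrary $u_0$.

$\br$ Given $p_\xi$ and $u_\xi$, choose $\beta>\sup(p_\xi)$ with $u_\xi<^*f_\beta$. Extend
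$p_\xi\cup\{\beta\}$ to some $p_{\xi+1}\in D_\xi$. Choose $u_{\xi+1}\ge u_\xi$ such that
$f_\alpha<^*u_{\xi+1}$ for all $\alpha\in p_{\xi+1}$.

$\br$ At a limit $\xi\le\eta$, let $p_\xi:=\bigcup_{\zeta<\xi}p_\zeta$, and let $u_\xi$ be
the pointwise supremum of the earlier functions. By Lemma~\ref{glue}, applied to the sets
$p_{\zeta+1}\setminus p_\zeta$, the set $p_\xi$ is free.

Then $p_\eta$ is as required. So $\mathbb P$ preserves cardinals. By density, $B$ is
unbounded in $\mu^+$, and Lemma~\ref{get_ads} applies in the extension.
\end{proof}

\subsection{Infinitely often proper posets}

\begin{defn}\label{io_def}
For $e\s R$, a poset $\mathbb Q$ is \emph{$e$-proper} if, for every large enough regular
$\Upsilon$, there are club many countable $M\prec H_\Upsilon$ such that every
$q\in\mathbb Q\cap M$ has an extension forcing that
\[
\sup(M[\dot G]\cap\lambda)=\sup(M\cap\lambda)\quad\text{for all }
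\lambda\in e\cup\{\omega_1,\mu^+\}.
\]
It is \emph{infinitely often proper} if it is $e$-proper for some infinite $e\s R$. $\FA$
asserts that the forcing axiom holds for every infinitely often proper poset.
\end{defn}

Every proper poset is $R$-proper. An $e$-proper poset preserves $\omega_1$ and forces that
$\mu^+$ has uncountable cofinality.

Together with Lemma~\ref{distributive}, the next result gives Theorem~B. Its general
scheme, in which a ground model forcing axiom is applied to a three-step iteration whose
last step secures a lower bound for the first, is familiar from Beaudoin \cite{Bea} and
from \cite{CM}.

\begin{thm}\label{preserve}
If $\MM$ holds, then $\mathbb P$ forces $\FA$.
\end{thm}

\begin{proof}
Suppose that $p_*\in\mathbb P$ forces that $\dot{\mathbb Q}$ is infinitely often proper and
that $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ is a sequence of dense subsets of it. By
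extending $p_*$, we may fix an infinite $e\s R$ such that $\dot{\mathbb Q}$ is forced to be
$e$-proper. We seek an extension of $p_*$ forcing that some filter meets every
$\dot D_\xi$.

Let $\mathbb R$ denote $\mathbb P*\dot{\mathbb Q}$ below $p_*$. In the extension by
$\mathbb R$, let $\mathcal X$ be the collection of all countable $x\s\mu^+$ such that:
\begin{enumerate}
\item[(a)] $x$ has no largest element, and $\sup(x)$ has cofinality $\omega$ in $V$;
\item[(b)] letting $\beta:=\min(B\setminus\sup(x))$, there is $\nu<\mu$ such that
$f_\alpha(\lambda)<f_\beta(\lambda)$ for all $\alpha\in x$ and $\lambda\in e\setminus\nu$.
\end{enumerate}

\begin{claim}
For every stationary $T\s\omega_1$ in $V$, $\mathbb R$ forces that
$\{x\in\mathcal X\mid x\cap\omega_1\in T\}$ is stationary in $[\mu^+]^{\aleph_0}$.
\end{claim}

\begin{cproof}
Let $(p,\dot q)\in\mathbb R$, and let $\dot\Psi$ be a name for a function from
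$[\mu^+]^{<\omega}$ to $\mu^+$. Fix a large regular $\Upsilon$ and a $\mathbb P$-name
$\dot E$ for a club as in Definition~\ref{io_def}. For a much larger regular $\Upsilon'$,
pick a countable $M\prec H_{\Upsilon'}$ that contains all of these objects, as well as
$\vec f$ and $e$, with $M\cap\omega_1\in T$. Let $\gamma:=\sup(M\cap\mu^+)$.

Choose a decreasing sequence $\langle p_k\mid k<\omega\rangle$ in $\mathbb P\cap M$ that
starts with $p$ and meets every dense set lying in $M$. Pick $\beta\ge\gamma$ such that
$\sup(M\cap\lambda)<f_\beta(\lambda)$ for all but finitely many $\lambda\in R$. Then
$p':=\bigcup_{k<\omega}p_k\cup\{\beta\}$ is a condition extending each $p_k$.

Let $G$ be $\mathbb P$-generic with $p'\in G$. Then $\beta=\min(B\setminus\gamma)$, and
$M[G]$ has the same ordinals as $M$. The model $M':=M[G]\cap H_\Upsilon^{V[G]}$ belongs to
$E$. So there is an extension $q'$ of $\dot q^G$ as in Definition~\ref{io_def} for $M'$.
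Let $H$ be $\mathbb Q$-generic over $V[G]$ with $q'\in H$, and put $x:=M'[H]\cap\mu^+$.

The set $x$ is closed under $\Psi$, it has no largest element, $\sup(x)=\gamma$, and
$x\cap\omega_1=M\cap\omega_1\in T$. If $\alpha\in x$ and $\lambda\in e$, then
$f_\alpha(\lambda)\in M'[H]\cap\lambda$, so $f_\alpha(\lambda)\le\sup(M\cap\lambda)$. By
the choice of $\beta$, it follows that $x\in\mathcal X$.
\end{cproof}

By the claim and Fact~\ref{shoot}, $\mathbb R*\mathbb T(\dot{\mathcal X})$ preserves
stationary subsets of $\omega_1$. Apply Fact~\ref{woodin} to obtain a model $N$ containing
all relevant parameters, and a filter $K$. Let $\pi:\bar N\rightarrow N$ be the inverse of
the transitive collapse. Then $\pi^{-1}[K]$ is generic over $\bar N$. It gives a generic
filter $\bar G$ on $\pi^{-1}(\mathbb P)$, and a continuous chain
$\langle\bar x_\xi\mid\xi<\omega_1\rangle$ with union $\pi^{-1}(\mu^+)$ whose members
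satisfy the versions of (a) and (b) over $\bar N$.

The conditions in $\pi[\bar G]$ are linearly ordered by end-extension. Let $p^*$ be their
union. It is a subset of $\delta:=\sup(N\cap\mu^+)$.

\begin{claim}
$p^*$ is free.
\end{claim}

\begin{cproof}
For $\xi<\omega_1$, let $x_\xi:=\pi[\bar x_\xi]$ and $\gamma_\xi:=\sup(x_\xi)$. Define
$u_\xi\in\prod e$ via
\[
u_\xi(\lambda):=\sup\{f_\alpha(\lambda)\mid\alpha\in x_\xi\}.
\]
The sequence $\langle u_\xi\mid\xi<\omega_1\rangle$ is pointwise nondecreasing, and
$\langle\gamma_\xi\mid\xi<\omega_1\rangle$ is nondecreasing and continuous, with supremum
$\delta$.

Fix $\xi$. By (a), $\sup(\bar x_\xi)$ has cofinality $\omega$ in $\bar N$. So $\pi$ is
continuous at it, and $\pi(\sup(\bar x_\xi))=\gamma_\xi$. Let $\bar\beta$ be the least
element of $(\bigcup\bar G)\setminus\sup(\bar x_\xi)$, and pick $\bar p\in\bar G$
containing it. By elementarity, and since $\pi(\bar p)$ is an initial segment of $p^*$,
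\[
\beta_\xi:=\pi(\bar\beta)=\min(\pi(\bar p)\setminus\gamma_\xi)
=\min(p^*\setminus\gamma_\xi).
\]
In particular, $p^*\cap\gamma_\xi$ is a subset of $\pi(\bar p)$, so it is free. Let
$\bar\nu$ witness (b) for $\bar x_\xi$. Applying $\pi$ separately for each element of
$\bar x_\xi$, we get $f_\alpha(\lambda)<f_{\beta_\xi}(\lambda)$ for all $\alpha\in x_\xi$
and $\lambda\in e\setminus\pi(\bar\nu)$. Hence $u_\xi\le^*f_{\beta_\xi}$.

Now let $\alpha\in p^*\cap[\gamma_\xi,\gamma_{\xi+1})$. Then $\alpha\ge\beta_\xi$, so
$u_\xi\le^*f_\alpha$. Also, some element of $x_{\xi+1}$ lies above $\alpha$, so
$f_\alpha<^*u_{\xi+1}$. By Lemma~\ref{glue}, the union of the sets
$p^*\cap[\gamma_\xi,\gamma_{\xi+1})$ is free. This union is $p^*\setminus\gamma_0$, and
$p^*\cap\gamma_0$ is free as well.
\end{cproof}

Thus $p^*$ is a condition extending $p_*$ and the first coordinate of every member of $K$.
It therefore forces that the second coordinates of the members of $K$ generate a filter on
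$\dot{\mathbb Q}$. For each $\xi<\omega_1$, the set of triples $(p,\dot q,\dot t)$ in which
$p$ forces $\dot q\in\dot D_\xi$ is dense and lies in $N$. So $p^*$ forces that this filter
meets every $\dot D_\xi$.
\end{proof}

\section{Capturing ground model functions}\label{capt_sec}

In this section, we assume that $2^{\aleph_0}=\aleph_2$, and we fix a homogenizing system
$\mathbb D_\lambda$ on each $\lambda\in R\setminus\aleph_3$. We also fix an infinite
$a\s R\setminus\aleph_3$ that is \emph{sparse}, meaning that $\lambda^+\notin a$ for all
$\lambda\in a$. Thus, for $\lambda'<\lambda$ in $a$, every decreasing sequence in
$\mathbb D_\lambda$ of length at most $\lambda'$ has a lower bound. Moreover, each
$\mathbb D_\lambda$ is $\aleph_2$-closed.

For $b\s a$, let $\mathbb D_b:=\prod_{\lambda\in b}\mathbb D_\lambda$, ordered
coordinatewise. For $d\in\mathbb D_b$, let $[d]:=\prod_{\lambda\in b}A(d(\lambda))$.

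We first record a polarized partition property. This way of using closed dense sets of
positive sets is standard; cf.\ Shelah \cite{Sh80}.

\begin{lemma}\label{polarized}
Suppose that $u\s a$ is finite, $d\in\mathbb D_u$, $\theta$ is a cardinal, and
$c:[d]\rightarrow\theta$. Then there is $d'\le d$ such that, for $t\in[d']$, the value
$c(t)$ depends only on $t\restriction\theta^+$.
\end{lemma}

\begin{proof}
By induction on $|u|$. If $u\s\theta^+$, then there is nothing to do. Otherwise,
$\lambda:=\max(u)$ is greater than $\theta$. Go through all $t\in[d\restriction\lambda]$,
building a decreasing sequence below $d(\lambda)$ in $\mathbb D_\lambda$. At the step for
$t$, use Definition~\ref{hom_def}(2) to make $\zeta\mapsto c(t\cup\{(\lambda,\zeta)\})$
constant, say with value $c'(t)$. As $a$ is sparse, there are lower bounds at limit steps
and at the end. Let $d'(\lambda)$ be the final lower bound, and apply the inductive
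hypothesis to $d\restriction\lambda$ and $c'$.
\end{proof}

\subsection{The poset}

\begin{defn}\label{s_def}
The poset $\mathbb S$ consists of all triples $s=(F,d,Z)$ such that:
\begin{enumerate}
\item $F\s a$ is infinite and $d\in\mathbb D_F$;
\item $Z\s\prod a$ and $\{z\restriction F\mid z\in Z\}=[d]$;
\item for distinct $z,z'\in Z$, the least coordinate at which they differ is in $F$.
\end{enumerate}
We let $(F',d',Z')\le(F,d,Z)$ iff $F'\s F$, $d'\le d\restriction F'$ and $Z'\s Z$. For
$k<\omega$, we write $\le_k$ if, in addition, the first $k$ elements of $F$ belong to $F'$.
\end{defn}

In other words, at a coordinate in $F$, the set of permitted values does not depend on the
earlier values. At any other coordinate there is just one permitted value, which may depend
on the earlier ones.

Suppose that $s=(F,d,Z)\in\mathbb S$, $b\s F$, and $F':=F\setminus b$ is infinite. For
$h\in[d\restriction b]$ and $d'\le d\restriction F'$, let
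\[
s[h,d']:=\bigl(F',\ d',\ \{z\in Z\mid h\s z\text{ and }z\restriction F'\in[d']\}\bigr).
\]
This is a condition extending $s$. When $d'=d\restriction F'$, we denote it by $s[h]$.

We say that $(F,d,Z)$ \emph{captures} $h\in\mathcal H(a)$ if $h\s z$ for all $z\in Z$. If
$h$ and $h'$ are captured by compatible conditions, then $h\cup h'$ is a function.

\begin{lemma}\label{capture}
For every $f\in\prod a$, the conditions that capture some $h\in\mathcal H(a)$ with $f<^*h$
form a dense set.
\end{lemma}

\begin{proof}
Given $s=(F,d,Z)$, pick an infinite $b\s F$ with $F\setminus b$ infinite. For
$\lambda\in b$, pick $h(\lambda)\in A(d(\lambda))$ above $f(\lambda)$. Then $s[h]$ captures
$h$.
\end{proof}

\begin{lemma}\label{fusion}
If $s_{k+1}\le_ks_k$ for all $k<\omega$, then $\langle s_k\mid k<\omega\rangle$ has a lower
bound.
\end{lemma}

\begin{proof}
Write $s_k=(F_k,d_k,Z_k)$, and let $u_k$ consist of the first $k$ elements of $F_k$. Then
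$u_k\s u_{k+1}$, and $F:=\bigcup_ku_k$ is equal to $\bigcap_kF_k$. Let $d\in\mathbb D_F$ be
a lower bound for $\langle d_k\restriction F\mid k<\omega\rangle$, and let
\[
Z:=\Bigl\{z\in\bigcap\nolimits_kZ_k\Bigm| z\restriction F\in[d]\Bigr\}.
\]
The first difference of two elements of $Z$ lies in every $F_k$, hence in $F$. It remains to
check that every $t\in[d]$ extends to an element of $Z$.

For each $k$, choose $z_k\in Z_k$ extending $t$. If $k\le l$, then $z_k$ and $z_l$ are
elements of $Z_k$ that agree on $u_k$, so they agree below $\min(F_k\setminus u_k)$. Hence
the functions $z_k$ converge pointwise to some $z\in\prod a$ extending $t$.

Fix $k$. Since $z_l\in Z_k$ for all $l\ge k$, we have $z\restriction F_k\in[d_k]$, so some
$z'\in Z_k$ agrees with $z$ on $F_k$. Given $\lambda\in a$, take $l\ge k$ such that $z_l$
agrees with $z$ below $\lambda^+$. Then $z'$ and $z_l$ agree on $F_k\cap\lambda^+$, so
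$z'(\lambda)=z_l(\lambda)=z(\lambda)$ by Definition~\ref{s_def}(3). Thus $z=z'\in Z_k$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{bounding}
Suppose that $\theta\notin a$ is a regular uncountable cardinal and $\dot\tau$ is an
$\mathbb S$-name for an element of $\theta$. For all $s\in\mathbb S$ and $k<\omega$, there
are $s'\le_ks$ and $\beta<\theta$ such that $s'$ forces that $\dot\tau<\beta$.
\end{lemma}

\begin{proof}
Write $s=(F,d,Z)$, and let $u$ consist of the first $k$ elements of $F$. Let
$\langle t_i\mid i<\eta\rangle$ be an injective enumeration of $[d\restriction u]$, where
$\eta$ is a cardinal. We construct a decreasing sequence $\langle d^i\mid i\le\eta\rangle$
in $\mathbb D_{F\setminus u}$, along with conditions $s_i=(F_i,d_i,Z_i)$ and ordinals
$\tau_i<\theta$ for $i<\eta$.

$\br$ Let $d^0:=d\restriction(F\setminus u)$.

$\br$ Given $d^i$, choose $s_i\le s[t_i,d^i]$ and $\tau_i$ such that $s_i$ forces
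$\dot\tau=\tau_i$. Let $d^{i+1}$ agree with $d_i$ on $F_i$, and with $d^i$ elsewhere.

$\br$ At a limit $i\le\eta$, let $d^i$ be a lower bound for the earlier terms. One exists
because $i\le\max(u)$ and $a$ is sparse.

Note that the sets $F_i$ are not required to decrease. Instead, we homogenize them. There
are only $2^{\aleph_0}<\min(a)$ possibilities for $F_i$. So, by two applications of
Lemma~\ref{polarized}, there are $d^*\le d\restriction u$ and $F^*$ such that, for $i$ in
$I:=\{i<\eta\mid t_i\in[d^*]\}$, we have $F_i=F^*$, and $\tau_i$ depends only on
$t_i\restriction\theta^+$. Since $\theta\notin a$, there are fewer than $\theta$
possibilities for $t_i\restriction\theta^+$. So we may fix $\beta<\theta$ above $\tau_i$ for
all $i\in I$. Let $s':=(F',d',Z')$, where
\[
F':=u\cup F^*,\qquad d':=d^*\cup(d^\eta\restriction F^*),\qquad
Z':=\bigcup_{i\in I}\{z\in Z_i\mid z\restriction F^*\in[d^\eta\restriction F^*]\}.
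\]

\begin{claim}
$s'$ is a condition, and $s'\le_ks$.
\end{claim}

\begin{cproof}
For $i\in I$, every element of $Z_i$ extends $t_i$, and $d^\eta\restriction F^*\le d_i$.
This gives Definition~\ref{s_def}(2). For Clause~(3), consider distinct $z,z'\in Z'$. If
they come from the same $Z_i$, then they first differ in $F_i=F^*$. Otherwise, they are
elements of $Z$ that differ somewhere on $u$. As $u$ is an initial segment of $F$, they
first differ in $u$. That $s'\le_ks$ is now immediate.
\end{cproof}

\begin{claim}
Every extension of $s'$ is compatible with $s_i$ for some $i\in I$.
\end{claim}

\begin{cproof}
Let $s''=(F'',d'',Z'')$ extend $s'$. By passing to $s''[h]$ for some
$h\in[d''\restriction(F''\cap u)]$, we may assume that $F''\s F^*$. All elements of $F''$
then lie above $u$, so all members of $Z''$ have the same restriction to $u$. This
restriction is $t_i$ for some $i\in I$, and hence $Z''\s Z_i$. Also, $F''\s F_i$ and
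$d''\le d^\eta\restriction F''\le d_i\restriction F''$. So $s''\le s_i$.
\end{cproof}

By the last claim, $s'$ forces that $\dot\tau\in\{\tau_i\mid i\in I\}\s\beta$.
\end{proof}

\begin{cor}\label{s_proper}
$\mathbb S$ is $(R\setminus a)$-proper, and hence infinitely often proper.
\end{cor}

\begin{proof}
Let $M\prec H_\Upsilon$ be countable with $a,\mathbb S\in M$, and let
$s_0\in\mathbb S\cap M$. Let $\langle(\theta_k,\dot\tau_k)\mid k<\omega\rangle$ list all
pairs in $M$ that consist of a cardinal $\theta\in(R\setminus a)\cup\{\mu^+\}$ and a name
for an element of $\theta$. Note that $\omega_1\in R\setminus a$. Using
Lemma~\ref{bounding} inside $M$, recursively choose $s_{k+1}\le_ks_k$ in $M$ and
$\beta_k\in M\cap\theta_k$ such that $s_{k+1}$ forces $\dot\tau_k<\beta_k$. A lower bound
provided by Lemma~\ref{fusion} is as required in Definition~\ref{io_def}. Finally,
$R\setminus a$ is infinite because $a$ is sparse.
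\end{proof}

\subsection{Obtaining localization}

We are now ready to prove Theorem~C.

\begin{thm}\label{get_loc}
Under the assumptions of this section, if $\FA$ holds and $2^\mu=\mu^+$, then $\loc$ holds.
\end{thm}

\begin{proof}
Let $a\s R$ be infinite, and let $\Phi:\mathcal H(a)\rightarrow\prod a$. By shrinking $a$
and restricting $\Phi$ and its values accordingly, we may assume that $a$ is a sparse subset
of $R\setminus\aleph_3$. Let $\mathbb S$ be the corresponding poset, and fix a scale
$\langle f_\alpha\mid\alpha<\mu^+\rangle$ in $\prod a$.

Let $G$ be $\mathbb S$-generic. By Corollary~\ref{s_proper}, $\omega_1$ is preserved and
$\mu^+$ has uncountable cofinality in $V[G]$. Working there, we recursively choose
$h_\eta\in\mathcal H(a)^V$ for $\eta<\omega_1$. At stage $\eta$, each $\Phi(h_\xi)$ with
$\xi<\eta$ lies in $V$, so it is dominated by a member of the scale. Hence there is a single
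$\alpha<\mu^+$ such that $\Phi(h_\xi)<^*f_\alpha$ for all $\xi<\eta$. By
Lemma~\ref{capture}, we can let $h_\eta$ be a function that is captured by a member of $G$
and satisfies $f_\alpha<^*h_\eta$.

Back in $V$, we thus have names $\langle\dot h_\xi\mid\xi<\omega_1\rangle$ for elements of
$\mathcal H(a)^V$ such that, for all $\xi<\eta$, it is forced that
\begin{equation}\tag{$*$}
\dot h_\xi\cup\dot h_\eta\text{ is a function and }\Phi(\dot h_\xi)<^*\dot h_\eta.
\end{equation}
By $\FA$, there is a filter on $\mathbb S$ that, for each $\xi<\omega_1$, contains a
condition deciding $\dot h_\xi$, say as $h^*_\xi$. Any two of these conditions are
compatible, so $(*)$ holds of $h^*_\xi$ and $h^*_\eta$ whenever $\xi<\eta$. In particular,
$\bigcup_{\xi<\omega_1}h^*_\xi$ is a function on a subset of $a$, so its image is countable.
Therefore $\langle h^*_\xi\mid\xi<\omega_1\rangle$ is as required in
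Definition~\ref{loc_def}.
\end{proof}

\section{The final models}\label{final_sec}

\begin{proof}[Proof of Theorem~A]
Start with the model of Lemma~\ref{ground}, and let $V_1$ be its extension by $\mathbb P$.
By Lemma~\ref{distributive} and Theorem~\ref{preserve}, $V_1$ satisfies $\ads$ and $\FA$.
Since $\mathbb P$ has size $\mu^+$ and adds no $\mu$-sequences of ordinals, it preserves
cardinals, cardinal arithmetic, and the homogenizing systems. By Theorem~\ref{get_loc},
$V_1$ satisfies $\loc$. By Proposition~\ref{ads_kurepa} and Lemmas~\ref{no_good}
and~\ref{no_kurepa}, Clauses (1)--(5) hold in any model of $\ads+\loc$. As $\FA$ implies
$\PFA$, the model $V_1$ witnesses the last assertion of the theorem.

Now let $V_2$ be an extension of $V_1$ by $\coll(\omega_1,\omega_2)$. This poset is
$\aleph_1$-closed and has size $\aleph_2$, so $\aleph_2$ is the only cardinal it collapses,
and $\gch$ holds in $V_2$. The cardinals $\mu$ and $\mu^+$ are still $\aleph_\omega$ and
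$\aleph_{\omega+1}$, and the witness to $\ads$ from $V_1$ remains a witness.

To verify $\loc$ in $V_2$, let $a$ and $\Phi$ be given there. No countable sequences were
added, so $a\in V_1$, and the two models have the same $\mathcal H(a)$ and the same
$\prod a$. Fix a name for $\Phi$. For each $h\in\mathcal H(a)$, it allows at most
$\aleph_2^{V_1}$ possible values for $\Phi(h)$. So there is
$\Psi:\mathcal H(a)\rightarrow\prod a$ in $V_1$ such that $\Phi(h)<^*\Psi(h)$ for all $h$.
As $\omega_1$ is preserved, a sequence that works for $\Psi$ in $V_1$ works for $\Phi$ in
$V_2$. Hence $V_2$ satisfies $\gch$ together with Clauses (1)--(5).
\end{proof}

We have made no attempt to optimize the large cardinal hypothesis. Our method also removes
good scales and cofinal Kurepa families simultaneously, so it leaves the following question
open.

\begin{q}
Assume $\gch$. If there is a cofinal Kurepa family on $\aleph_\omega$, must there be a good
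scale?
\end{q}

\end{document}
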